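\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Annihilators of $\tau$-rigid modules]{Annihilators of $\tau$-rigid modules: a short proof of the Mousavand--Paquette theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mousavand and Paquette proved that over a minimal $\tau$-tilting infinite algebra almost all $\tau$-rigid modules are faithful, and hence that these algebras are exactly the minimal tilting infinite ones. We give an elementary proof. A dimension count shows that over \emph{any} finite-dimensional algebra only finitely many ideals are annihilators of $\tau$-rigid modules, and the theorem follows by the pigeonhole principle. We also give a short proof of a stronger form of their reduction theorem for bricks.
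\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra over a field $k$, with indecomposable projective modules $Q_1,\dots,Q_n$. Modules are finite-dimensional left modules, counted up to isomorphism. Ideals are two-sided, and ``almost all'' means all but finitely many. We write $|M|$ for the number of non-isomorphic indecomposable summands of $M$, and call $M$ \emph{basic} if none is repeated.

A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$. It is \emph{partial tilting} if it has projective dimension at most one and $\Ext^1(M,M)=0$. If moreover $|M|=n$, it is \emph{$\tau$-tilting}, respectively \emph{tilting}. An algebra is \emph{($\tau$-)tilting finite} if it has finitely many basic ($\tau$-)tilting modules. It is \emph{minimal ($\tau$-)tilting infinite} if it is not ($\tau$-)tilting finite but all its proper quotients are.

Our aim is a simple proof of the following result, obtained for algebraically closed $k$ in \cite[Theorems 1.3 and 4.3]{MP}.

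\begin{theorem}[Mousavand--Paquette]\label{A}
\leavevmode
\begin{enumerate}
\item If $\Lambda$ is minimal $\tau$-tilting infinite, then almost all basic $\tau$-rigid $\Lambda$-modules are faithful and partial tilting.
\item $\Lambda$ is minimal $\tau$-tilting infinite if and only if it is minimal tilting infinite.
\item If $\Lambda$ is minimal $\tau$-tilting infinite, then the mutation graph of tilting $\Lambda$-modules is infinite, and almost all its vertices have degree $n$.
\end{enumerate}
\end{theorem}

\subsection*{The known proof}
The difficulty in (1) is that $\Lambda$ may have infinitely many ideals, so finiteness over each proper quotient is not obviously enough. The proof in \cite{MP} overcomes this with four tools:
\begin{itemize}
\item the bijection between support $\tau$-tilting modules and functorially finite torsion classes \cite{AIR};
\item the regularity of their Hasse quiver, which comes from mutation theory \cite{AIR};
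\item the theorem that $\tau$-tilting finiteness is equivalent to having finitely many bricks \cite{DIJ};
\item the fact that a torsion class is determined by its bricks.
\end{itemize}
An argument in the style of K\"onig's lemma then yields an infinite chain of unfaithful torsion classes, whose annihilators stabilize. I know of no other proof. Recent work such as \cite{MP26} quotes the result from \cite{MP}.

\subsection*{What is new}
We show that only finitely many ideals ever have to be considered, whether or not $\Lambda$ is minimal. For an ideal $I$ put
\[
d(I)=(\dim IQ_1,\dots,\dim IQ_n).
\]

\begin{theorem}\label{B}
Let $\Lambda$ be any finite-dimensional algebra, $M$ a $\tau$-rigid module, and $J=\ann M$. Then:
\begin{enumerate}
\item[(a)] $M$ is a partial tilting $\Lambda/J$-module.
\item[(b)] $J$ is the only ideal $I$ with $d(I)=d(J)$.
\end{enumerate}
In particular, at most $\prod_{i}(1+\dim Q_i)$ ideals are annihilators of $\tau$-rigid modules.
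\end{theorem}

Part (a) is classical (see \cite[VIII.5]{ASS}), and we reprove it along the way. I have not found part (b) or the resulting finiteness statement in the literature. The idea behind (b) is related to the fact that a vertex of the submodule polytope of a module is realized by a unique submodule \cite[\S3.2]{BKT}, \cite[\S4]{Fei}. We do not use that theory.

Theorem~\ref{B} is proved from the definition of $\tau$. The only further input for Theorem~\ref{A}(1) and (2) is Bongartz's lemma from classical tilting theory. None of the four tools above is needed, there is no chain argument, and $k$ is arbitrary. Part (3), being a statement about mutation, also uses the standard count of complements of an almost complete tilting module.

Sections 2 and 3 contain the whole proof. Section 4 is an independent supplement, which shortens the proof of the reduction theorem \cite[Theorem 1.4]{MP} and strengthens it.

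\section{Proof of Theorem \ref{B}}

Let $P_1\xrightarrow{f}P_0\to M\to0$ be a minimal projective presentation of a module $M$. By definition $\tau M=\ker\nu f$, where $\nu$ is the Nakayama functor. For $P$ projective, $\Hom(M,\nu P)$ is naturally the $k$-dual of $\Hom(P,M)$. So $\Hom(M,\tau M)$ is dual to the cokernel of $\Hom(f,M)$, which gives the usual criterion:
\begin{equation}\label{crit}
M\text{ is $\tau$-rigid}\iff\text{every map $P_1\to M$ factors through $f$.}
\end{equation}
If $f$ is injective, that cokernel is $\Ext^1(M,M)$. Hence partial tilting modules are $\tau$-rigid, and $\tau$-tilting finite algebras are tilting finite.

Now let $M$ be $\tau$-rigid and $J=\ann M$.

\smallskip
(a) For a projective module $P$, the common kernel of all maps $P\to M$ is $JP$. Indeed, for $P=\Lambda$ this is the definition of $J$, and the statement passes to direct sums and summands.

Suppose $x\in P_1$ and $f(x)\in JP_0$. Then every map $P_0\to M$ kills $f(x)$. By \eqref{crit}, every map $P_1\to M$ kills $x$, so $x\in JP_1$. Thus
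\begin{equation}\label{res}
0\longrightarrow P_1/JP_1\longrightarrow P_0/JP_0\longrightarrow M\longrightarrow0
\end{equation}
is exact. It is a projective resolution over $\Lambda/J$. By \eqref{crit}, every map $P_1/JP_1\to M$ extends to $P_0/JP_0$, so $\Ext^1_{\Lambda/J}(M,M)=0$.

\smallskip
(b) Let $I$ be an ideal with $d(I)=d(J)$. Then $\dim IP=\dim JP$ for every projective $P$, and in particular $\dim I=\dim J$. The exact sequence
\[
P_1/IP_1\longrightarrow P_0/IP_0\longrightarrow M/IM\longrightarrow0,
\]
together with \eqref{res}, gives
\begin{align*}
\dim M/IM&\ \ge\ \dim P_0/IP_0-\dim P_1/IP_1\\
&\ =\ \dim P_0/JP_0-\dim P_1/JP_1\ =\ \dim M.
\end{align*}
So $IM=0$, that is, $I\subseteq J$. As the dimensions agree, $I=J$.

\smallskip
The last assertion follows from (b), since $0\le\dim JQ_i\le\dim Q_i$. \qed

\begin{example}
Over the Kronecker algebra, every line in the span of the two arrows is an ideal, and is the annihilator of a two-dimensional indecomposable module. These ideals all have the same vector $d$, so none of them is the annihilator of a $\tau$-rigid module.
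\end{example}

\section{Proof of Theorem \ref{A}}

Bongartz's lemma says that \emph{every partial tilting module is a direct summand of a tilting module} (\cite{Bo}; see also \cite[VI.2.4 and VI.4.4]{ASS}).

\begin{claim}
Suppose that all proper quotients of $\Lambda$ are tilting finite. Then almost all basic $\tau$-rigid $\Lambda$-modules are faithful and partial tilting. In particular, $\Lambda$ is tilting finite if and only if it is $\tau$-tilting finite.
\end{claim}

\begin{proof}
Let $M$ be basic and $\tau$-rigid, with $J=\ann M\ne0$. By Theorem~\ref{B} there are finitely many possibilities for $J$. By Theorem~\ref{B}(a) and Bongartz's lemma, $M$ is a summand of one of the finitely many basic tilting $\Lambda/J$-modules. So there are finitely many possibilities for $M$. The remaining basic $\tau$-rigid modules are faithful, hence partial tilting by Theorem~\ref{B}(a).
\end{proof}

(1) The proper quotients of $\Lambda$ are $\tau$-tilting finite, hence tilting finite. Apply the Claim.

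\smallskip
(2) Suppose $\Lambda$ is minimal in either sense. Then all its proper quotients are tilting finite, so the Claim applies to $\Lambda$ and to each of its quotients. Each of these algebras is therefore tilting finite exactly when it is $\tau$-tilting finite. So $\Lambda$ is minimal in the other sense too.

\smallskip
(3) The vertices of the mutation graph are the basic tilting modules. Two are adjacent when they share exactly $n-1$ indecomposable summands. The graph is infinite by (2).

Recall that \emph{a basic partial tilting module $U$ with $|U|=n-1$ is a summand of at most two basic tilting modules, and of exactly two if $U$ is faithful}. This goes back to \cite{HU,RS}, and is also a special case of \cite[Theorem 2.18]{AIR}. Hence a vertex $T=T_1\oplus\dots\oplus T_n$ has degree $n$ unless some $T/T_i$ is unfaithful. By (1) there are finitely many unfaithful $U$, and each is a summand of at most two vertices. So almost all vertices have degree $n$. \qed

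\section{Supplement: the reduction theorem for bricks}

A \emph{brick} is a module whose endomorphism ring is a division ring. Mousavand's conjecture \cite[Conjecture 1.1]{MP} asserts that a $\tau$-tilting infinite algebra over an algebraically closed field has infinitely many bricks of some fixed length. In \cite[Theorem 5.4]{MP} this is proved for minimal $\tau$-tilting infinite algebras with infinitely many unfaithful bricks. That proof uses growth estimates for mutation and a repeated selection of infinite families of ideals. A compactness argument gives more.

\begin{theorem}\label{C}
Over a minimal $\tau$-tilting infinite algebra $\Lambda$, the unfaithful bricks have bounded dimension.
\end{theorem}

Theorem 5.4 of \cite{MP} follows by the pigeonhole principle. Every $\tau$-tilting infinite algebra has a minimal $\tau$-tilting infinite quotient, and bricks over a quotient remain bricks. So it suffices to prove the conjecture for minimal $\tau$-tilting infinite algebras over which almost all bricks are faithful. This is \cite[Theorem 1.4]{MP}.

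Unlike Sections 2 and 3, this section uses $\tau$-tilting theory. A complex $X=(P_1\to P_0)$ of projective modules over an algebra $A$, in degrees $-1$ and $0$, is \emph{presilting} if $\Hom(X,X[1])=0$ in the homotopy category. Its class is $[P_0]-[P_1]\in K_0(\proj A)$. All complexes below have this two-term form. We use three standard facts about a $\tau$-tilting finite algebra $A$.
\begin{enumerate}
\item[(F1)] There are finitely many indecomposable presilting complexes \cite[Corollary 2.9]{DIJ}, and every element of $K_0(\proj A)$ is the class of a presilting complex. (The cones of the silting complexes cover $K_0(\proj A)\otimes\mathbb R$ by \cite{DIJ}, see \cite[Theorem 4.7]{As}, and each is spanned by a $\mathbb Z$-basis \cite[Theorem 2.27]{AI}.)
\item[(F2)] Presilting complexes with the same class are isomorphic in the homotopy category \cite[Theorem 6.5]{DIJ}.
\item[(F3)] Every brick is a quotient of an indecomposable $\tau$-rigid module \cite[Theorems 1.2 and 4.1]{DIJ}, and hence of $H^0(Y)$ for an indecomposable presilting complex $Y$ \cite[\S3]{AIR}.
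\end{enumerate}

\begin{proof}[Proof of Theorem \ref{C}]
Give $S=\rad\Lambda\setminus\{0\}$ the Zariski topology. It is Noetherian, hence quasi-compact. For $s\in S$ put $\Lambda_s=\Lambda/\Lambda s\Lambda$, and write $X_s=\Lambda_s\otimes_\Lambda X$ for a complex $X$. Each $\Lambda_s$ is $\tau$-tilting finite, and reduction identifies $K_0(\proj\Lambda)$ with $K_0(\proj\Lambda_s)$.

Every nonzero ideal $J$ meets $S$. Otherwise $J$ would embed as an ideal in $\Lambda/\rad\Lambda$, so it would be a semisimple algebra with an identity, and $\Lambda\cong J\times\Lambda/J$ would be $\tau$-tilting finite. Thus every unfaithful brick is a brick over some $\Lambda_t$. By quasi-compactness, it suffices to bound the dimensions of the bricks over $\Lambda_t$ uniformly for $t$ in a neighbourhood of a given $s\in S$.

First, for complexes $X=(f\colon P_1\to P_0)$ and $X'=(f'\colon P_1'\to P_0')$ of projective $\Lambda$-modules, the condition $\Hom(X_t,X'_t[1])=0$ is open in $t$. Indeed, it says that
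\[
\Hom(P_1,P_0')=f'\Hom(P_1,P_1')+\Hom(P_0,P_0')f+\Hom(P_1,\Lambda tP_0').
\]
The first two summands do not depend on $t$. Write $P_1=\bigoplus_i\Lambda e_i$ and $P_0'=\bigoplus_j\Lambda e_j'$ with idempotents $e_i,e_j'$. The third summand is spanned by the matrices with a single entry $e_i\,atb\,e_j'$, where $a$ and $b$ run through a basis of $\Lambda$. These depend linearly on $t$, and spanning is an open condition.

Now fix $s$, and lift the indecomposable presilting complexes over $\Lambda_s$ to complexes $X^1,\dots,X^r$ of projective $\Lambda$-modules. Let $V$ be the set of $t\in S$ such that $\Hom(X^i_t,X^j_t[1])=0$ for all pairs $(i,j)$ for which this holds at $s$. It is an open neighbourhood of $s$.

Let $t\in V$, let $B$ be a brick over $\Lambda_t$, and choose $Y$ over $\Lambda_t$ as in (F3). By (F1) there is a direct sum $X$ of copies of the $X^i$ such that $X_s$ is presilting and has the same class as $Y$. Since $t\in V$, the complex $X_t$ is presilting, so $Y\cong X_t$ by (F2). As $Y$ is indecomposable, $Y\cong X^i_t$ for some $i$. Therefore $\dim B\le\max_i\dim H^0(X^i)$, a bound independent of $t\in V$.
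\end{proof}

\end{document}
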